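\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}
\newtheorem*{conventions}{Conventions}
\numberwithin{equation}{section}
\DeclareMathOperator{\Ham}{Ham}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Hom}{Hom}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\Gr}{\mathrm{Gr}}

\begin{document}
\title{Unstable quantum classes and Hofer rigidity of $\Omega SU(n)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A homology class of $\Omega SU(n)$ has two Hofer minimax values, one taken over unitary cycles and one over all cycles in $\Omega\Ham(\CP^{n-1})$. Using quantum classes outside the stable range, we show that for the positive Hofer length these values agree for every class. For the full Hofer length we determine exactly which classes have equal values. On spherical classes the values differ by a factor of two, which answers a question of Savelyev in the negative.
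\end{abstract}
\maketitle

\section{Introduction}

We are concerned with how much of the Hofer geometry of $\Omega SU(n)$ survives when arbitrary Hamiltonian loops of $\CP^{n-1}$ are allowed to compete with unitary ones. Savelyev \cite{BP} used Bott periodicity to identify the stable limit of his quantum classes with the Chern classes. He deduced that in degrees up to $2n-2$ no cycle of unitary loops can be improved upon, as far as the positive Hofer length is concerned, and asked whether the same holds for the full Hofer length. We remove the restriction on the degree from his theorem, and settle the question in all degrees.

Throughout, $n\geq2$, $M=\CP^{n-1}$ carries the Fubini--Study form giving a line area $1$, and homology has rational coefficients. We write $i:\Omega SU(n)\to\Omega\Ham(M)$ for the natural map of spaces of smooth based loops.

\subsection{Outline}
The quantum classes $qc_k\in H^{2k}(\Omega\Ham(M),QH(M))$ of \cite{GS} count holomorphic sections in families of $M$-bundles over $\CP^1$, extending the representation of Seidel \cite{Seidel}. Let $c_k\in H^{2k}(\Omega SU(n))$ be the Chern classes of the Bott map $\Omega SU(n)\to BU$, and let $q\in QH(M)$ be the class of a point. Our starting point is the unstable form of \cite[Theorems 1.1, 1.2]{BP}.

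\begin{theorem}\label{thm.classes}
For all $k$ and $n$ we have $i^*qc_k=c_k\cdot q^k$. These classes generate the cohomology of $\Omega SU(n)$ with coefficients in $QH(M)$.
\end{theorem}

We claim no novelty for this formula. Chow \cite{Chow2} has identified the corresponding homomorphism, for every flag variety, with Peterson's map, and Theorem \ref{thm.classes} amounts to a special case. We include a short proof to fix conventions. The theorem implies that $i_*$ is injective, as is known from Reznikov \cite{Rez}.

What matters for us is that $qc_k$ vanishes on loops of positive Hofer length less than $\lceil k/n\rceil$. Every multiple of $qc_k$ then vanishes there too, and the resulting ideals give sharp bounds.

\subsection{Applications to Hofer geometry}
For a loop $\gamma$ generated by a Hamiltonian $H_\theta$ of mean zero, put
\[
L^+(\gamma)=\int_0^1\max H_\theta\,d\theta,\qquad
L^-(\gamma)=-\int_0^1\min H_\theta\,d\theta,\qquad L=L^++L^-.
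\]
For a function $F$ on a space and a homology class $a$, let $\rho(a,F)$ be the infimum of those $E$ for which $a$ comes from $\{F<E\}$. Call a nonzero class $a\in H_{2k}(\Omega SU(n))$ \emph{rigid} for $F$ if $\rho(i_*a,F)=\rho(a,i^*F)$.

By Bott \cite{Bott}, $H_*(\Omega SU(n))=\Q[b_1,\dots,b_{n-1}]$ with $b_j\in H_{2j}$; the generators are specified in Section \ref{sec.top}. Let $\deg a$ be the total degree of $a$ as a polynomial, each $b_j$ counting $1$.

\begin{theorem}\label{thm.positive}
Every nonzero $a\in H_{2k}(\Omega SU(n))$, for every $k$, is rigid for $L^+$, and
\[
\rho(i_*a,L^+)=\rho(a,i^*L^+)=\lceil \deg a/n\rceil .
\]
\end{theorem}

The range $1\leq k\leq n-1$, where the value is $1$, is \cite[Theorem 1.5]{BP}. Beyond it, the closest result is Chow's \cite{Chow1}, which extends \cite{VM}. It treats, for all monotone coadjoint orbits, the Bott--Samelson classes indexed by Peterson elements. For $\CP^{n-1}$ there is at most one such class in each degree. This accounts for everything when $n=2$, but for $n\geq3$ the Betti numbers of $\Omega SU(n)$ are unbounded.

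Question 1.6 of \cite{BP} asks whether rigidity also holds for $L$. The answer depends on two integers. The Schubert basis of $H_*(\Omega SU(n))$ is indexed by the $\mu\in\mathbb Z^n$ with sum zero. Let $e(a)$ be the largest value of $\max\mu-\min\mu$ occurring in the expansion of $a$. Write $\sum\bar c_l=(\sum c_k)^{-1}$ and put
\[
\lambda(a)=\max\bigl\{\lceil k/n\rceil+\lceil l/n\rceil \;:\; k,l\geq0,\ c_k\bar c_l\cap a\neq0\bigr\}.
\]
This is computed from the polynomial $a$ by the substitution \eqref{eq.cap} below.

\begin{theorem}\label{thm.full}
For every nonzero homogeneous $a\in H_*(\Omega SU(n))$,
\[
\tfrac12e(a)\leq\lambda(a)\leq\rho(i_*a,L)\leq\rho(a,i^*L)=e(a).
\]
The class $a$ is rigid for $L$ if and only if $\lambda(a)=e(a)$.
\end{theorem}

In the range where the question was posed we also find the exact values. A class is \emph{spherical} if it lies in the image of the rational Hurewicz map.

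\begin{theorem}\label{thm.spheres}
Let $0\neq a\in H_{2k}(\Omega SU(n))$ with $1\leq k\leq n$. Then $\rho(a,i^*L)=2$, while
\[
\rho(i_*a,L)=\begin{cases}1&\text{if $a$ is spherical},\\ 2&\text{otherwise.}\end{cases}
\]
\end{theorem}

There are nonzero spherical classes in each degree $2,4,\dots,2n-2$. So the answer to the question is negative for every $n$ and in each of these degrees, and the constant $\frac12$ in Theorem \ref{thm.full} is optimal.

The reason is as follows. Quantum classes force $L^+$ to be large somewhere on a cycle, and $L^-$ to be large somewhere. Only a cup product forces this to happen at the same loop, because a general Hamiltonian can be changed near its maximum and near its minimum independently. For a single circle action this freedom was used by Karshon and Slimowitz \cite{KS}.

We do not find the exact value of $\rho(i_*a,L)$ for classes that are neither rigid nor spherical. For example, when $n=2$ and $m\geq1$ we have $e(b_1^m)=2\lceil m/2\rceil$ and $\lambda(b_1^m)=\lfloor m/2\rfloor+1$. Thus $b_1^m$ is rigid for $L$ only when $m=2$. For $m=3$ we know only that the value lies in $[2,3]$, the upper bound coming from the product of three short spheres.

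\begin{question}
Is $\rho(i_*a,L)=\lambda(a)$ for every $a$?
\end{question}

\section{Setup}

\begin{conventions}
Hamiltonian vector fields satisfy $\omega(X_H,\cdot)=-dH$, and $z=e^{2\pi i\theta}$. For a matrix $A$ put $H_A([v])=\langle Av,v\rangle$, where $|v|=1$. A path $\gamma$ in $U(n)$ is then generated by $H_{A_\theta}$, where $A_\theta=\dot\gamma\gamma^{-1}/2\pi i$. We write $\iota$ for pointwise inversion of loops, so that $L^-=L^+\circ\iota$, and $\osc=\max-\min$.
\end{conventions}

\subsection{Topological preliminaries}\label{sec.top}
We use the following facts from \cite[Chapter 8]{PS}. Let $\HH=\C[z]^n$. The based loops in $U(n)$ with Laurent polynomial entries form a subgroup homotopy equivalent to $\Omega U(n)$. The map $\gamma\mapsto W=\gamma\HH$ identifies it with the set of $\C[z]$-modules satisfying
\begin{equation}\label{eq.lattice}
z^s\HH\subset W\subset z^{-t}\HH
\end{equation}
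for some $s,t$. This set is a union of Schubert cells, which are complex affine spaces indexed by $\mu\in\mathbb Z^n$. If $W\subset\HH$, then $\gamma$ is a product of loops $zP+P^\perp$, where $P$ is an orthogonal projection and $P^\perp=1-P$.

For integers $s,t\geq0$ let $Y(s,t)$ be the projective variety of loops in $SU(n)$ satisfying \eqref{eq.lattice}. It is the union of the cells with $\sum\mu_j=0$ and $-t\leq\mu_j\leq s$. In particular its homology injects into $H_*(\Omega SU(n))$. Note that $\iota Y(s,t)=Y(t,s)$. On $Y(s,t)$ we have vector bundles
\[
S=W/z^s\HH,\qquad Q=z^{-t}\HH/W,
\]
of ranks $sn$ and $tn$. The stable class of $S$, which makes sense on all components of $\Omega U(n)$, defines the Bott map. Thus $c=\sum c_k=c(S)$ and $\bar c=c(Q)$. The filtration $\gamma\gamma'\HH\supset\gamma z^{s'}\HH\supset z^{s+s'}\HH$ shows that $c$ pulls back to $c\otimes c$ under multiplication of loops. Hence $\iota^*c=\bar c$, and cap product with $c$ is a ring homomorphism.

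For a line $\ell\subset\C^n$ put $\gamma_\ell=z^{-1}P_\ell+P_\ell^\perp$. Let $\beta_j$ be the class of the family $\{\gamma_\ell\}$, $\ell\in\CP^j$. Bott's theorem \cite{Bott} says that
\[
H_*(\Omega U(n))=\Q[\beta_0^{\pm1},\beta_1,\dots,\beta_{n-1}],
\]
and we set $b_j=\beta_j/\beta_0$. On this family $S$ is stably the tautological bundle $\ell$. Therefore $c_k\bar c_l\cap a$ is the coefficient of $u^kv^l$ in the result of the substitution
\begin{equation}\label{eq.cap}
b(T)\longmapsto b(T)\,\frac{1-uT}{1-vT}\pmod{T^n},\qquad b(T)=\sum_{j=0}^{n-1}b_jT^j,\quad b_0=1.
\end{equation}

The next lemma is essentially Mitchell's \cite{Mit}.

\begin{lemma}\label{lem.degree}
Let $0\neq a\in H_{2d}(\Omega SU(n))$.
\begin{enumerate}
\item $\deg a=\max\{k: c_k\cap a\neq0\}$.
\item If $\deg a\leq sn$, then $a$ comes from $Y(s,t)$ for large $t$.
\item The $c_k$ generate the cohomology of each component of $\Omega U(n)$.
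\end{enumerate}
\end{lemma}
\begin{proof}
Let $m=\deg a$, and let $a_m$ be the part of $a$ of polynomial degree $m$. The substitution $b_j\mapsto b_j-ub_{j-1}$ gives a polynomial of degree at most $m$ in $u$. Its $u^m$ coefficient is $(-1)^ma_m(1,b_1,\dots,b_{n-2})$, which is nonzero because $a_m$ is homogeneous. This proves (1).

A monomial of degree at most $sn$ is represented by a family of loops $z^s\gamma_{\ell_1}\cdots\gamma_{\ell_{sn}}$, and for these $W\supset z^s\HH$. This proves (2).

Applying (1) repeatedly, we find a monomial in the $c_k$ that is nonzero on $a$. This proves (3) for the identity component, and the other components are its translates.
\end{proof}

\subsection{Hofer length of unitary loops}
Let $s,t\geq1$ and $V=z^{-t}\HH/z^s\HH$. We regard $Y(s,t)$ as the variety of submodules in the Grassmannian $\Gr$ of $sn$-planes in $V$. Define Schubert varieties in $\Gr$ by
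\begin{align*}
Z^+&=\{W:\text{the coefficient of $z^{s-1}$, as a map $W\to\C^n$, is not onto}\},\\
Z^-&=\{W: W\cap z^{-t}\C^n\neq0\}.
\end{align*}

\begin{lemma}\label{lem.ham}
The Hamiltonian of $W\in Y(s,t)$ satisfies $-t\leq H_\theta\leq s$. If $W\notin Z^+$, the upper bound is strict for all $\theta$. If $W\notin Z^-$, the lower bound is strict for all $\theta$.
\end{lemma}
\begin{proof}
Let $\delta=\delta_1\cdots\delta_m$ with $\delta_j=zP_j+P_j^\perp$. Then
\[
\dot\delta\delta^{-1}/2\pi i=\sum_j(\delta_1\cdots\delta_{j-1})P_j(\delta_1\cdots\delta_{j-1})^{-1}\geq0.
\]
If this matrix kills a vector $v$ at one value of $\theta$, then inductively $P_jv=0$ for all $j$, so $\delta v\equiv v$.

Let $\gamma$ be the loop of $W$. For $\delta=z^t\gamma$ the matrix is $A_\theta+t$, and $\delta v=v$ gives $z^{-t}v\in W$. For $\delta=z^s\gamma^{-1}$ the matrix is $s-\gamma^{-1}A_\theta\gamma$, and $\delta v=v$ gives $\langle\gamma f,v\rangle=z^s\langle f,v\rangle$ for all $f\in\HH$. So the $z^{s-1}$ coefficient of every element of $W$ is orthogonal to $v$.
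\end{proof}

\begin{lemma}\label{lem.unitary}
$\rho(a,i^*L)=e(a)$.
\end{lemma}
\begin{proof}
Let $Y_E=\bigcup_{s+t=E}Y(s,t)$, the union of the cells with $\max\mu-\min\mu\leq E$. By Lemma \ref{lem.ham}, $L\leq E$ on $Y_E$. So $\rho(a,i^*L)\leq e(a)$.

For the converse we use Birkhoff factorization. A smooth loop in $SU(n)$ is a product $\gamma=\gamma_-z^\mu\gamma_+$, where $\gamma_+$ and $\gamma_-$ extend to holomorphic maps from the inner and outer discs of $\CP^1$ to $GL_n(\C)$. Put $f_+=\gamma_+^{-1}e_j$ and $f_-=\gamma_-e_j$. Differentiating $\gamma f_+=z^{\mu_j}f_-$ along the circle gives
\[
H_\theta([\gamma f_+])=\mu_j+\partial_r\log|f_-|-\partial_r\log|f_+|,
\]
with $\partial_r$ the radial derivative. Since $\log|f_\pm|$ are subharmonic on their discs, the integral of the right side is at most $\mu_j$. Hence $L^-(\gamma)\geq-\min\mu$. Applying this to $\bar\gamma=(\gamma^T)^{-1}$ gives $L^+(\gamma)\geq\max\mu$.

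Let $\mathcal U_E$ be the set of loops whose Birkhoff indices satisfy $\max\mu-\min\mu\leq E$. We have shown that $Y_E\subset\{i^*L<E+1\}\subset\mathcal U_E$. By \cite[\S\S8.4, 8.6]{PS}, $\mathcal U_E$ is open and is stratified by contractible submanifolds of finite codimension, one for each cell of $Y_E$. The Thom isomorphism gives $\dim H_*(\mathcal U_E)\leq\dim H_*(Y_E)$. So $\mathcal U_E$ and $Y_E$ carry the same classes of $\Omega SU(n)$. Taking $E=e(a)-1$ finishes the proof.
\end{proof}

\subsection{Quantum characteristic classes}
As in \cite{BP}, $QH(M)$ is $H_*(M)$ with the quantum product, the Novikov variable being set to $1$. Then $q^j=[\CP^{j-1}]$ for $1\leq j\leq n$, and $q^n=1$.

Let $f:B\to\Omega\Ham(M)$ be a smooth map from a closed oriented manifold. Clutching by $f(b)$ gives a family of $M$-bundles over $\CP^1$. For a section class $A$, the pairs consisting of $b\in B$ and a holomorphic section of class $A$ form a moduli space of dimension
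\begin{equation}\label{eq.dim}
\dim B+2(n-1)+2c_1^{vert}(A).
\end{equation}
Evaluation at $0\in\CP^1$ gives a homology class of $M$. The sum of these classes over $A$ is denoted $\Psi([f])$, and $qc_k$ is the restriction of $\Psi$ to $H_{2k}$. We need two published facts.
\begin{itemize}
\item[(Q1)] $\Psi:H_*(\Omega\Ham(M))\to QH(M)$ is a well defined ring homomorphism for the Pontryagin product \cite{GS}.
\item[(Q2)] On the identity component, section classes have the form $A=[\CP^1]+d[line]$, with $c_1^{vert}(A)=nd$. If $A$ contributes nontrivially to $\Psi([f])$, then $\max_BL^+\circ f\geq-d$. See \cite[Lemma 3.2]{VM}, or the proof of \cite[Theorem 1.5]{BP}.
\end{itemize}

\begin{lemma}\label{lem.support}
On the identity component of $\Omega\Ham(M)$ we have $qc_k=\kappa_k\cdot q^k$, where $\kappa_k$ is a rational cohomology class that vanishes on $\{L^+<\lceil k/n\rceil\}$.
\end{lemma}
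\begin{proof}
If $\dim B=2k$, the dimension \eqref{eq.dim} lies in $[0,2n-2]$ only for $d=-\lceil k/n\rceil$. The contribution is then a multiple of $[\CP^{k+n-1+nd}]=q^k$. The rational homology of an open subset of $\Omega\Ham(M)$ is spanned by smooth maps of closed oriented manifolds, so the vanishing follows from (Q2).
\end{proof}

\section{Main arguments}

\begin{proof}[Proof of Theorem \ref{thm.classes}]
We compute $\Psi(\beta_j)$. The Hamiltonian of $\gamma_\ell$ is maximal on $\mathbb P(\ell^\perp)$, with normal weight $-1$. The clutched bundle is the bundle of lines in $\ell\otimes\mathcal O(-1)\oplus\ell^\perp\otimes\mathcal O$. A holomorphic section is a line subbundle of some degree $-m\leq0$, and it has $c_1^{vert}=mn-1$. By \eqref{eq.dim}, only $m=0$ contributes.

The sections with $m=0$ are the constant lines in $\ell^\perp$. They are regular, having normal bundle $\mathcal O(-1)\oplus\mathcal O^{n-2}$. They cannot bubble, since their Chern number is minimal. So $\Psi(\beta_j)$ is the image in $M$ of
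\[
\{(\ell,[v])\in\CP^j\times M: v\perp\ell\}.
\]
For $j=0$ this is a hyperplane, so $\Psi(\beta_0)=q^{-1}$. For $j=1$ the projection to $M$ has degree $-1$, because a generic $[v]$ determines $\ell$ antiholomorphically. For $j\geq2$ the class vanishes by dimension.

By (Q1), $\Psi(b_1)=-q$ and $\Psi(b_j)=0$ for $j\geq2$. By \eqref{eq.cap}, the ring homomorphism $a\mapsto\sum_k\langle c_k,a\rangle q^k$ takes the same values on the generators. Thus $i^*\kappa_k=c_k$. The last assertion is Lemma \ref{lem.degree}(3).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm.positive}]
Let $m=\deg a$ and $s=\lceil m/n\rceil$. Lemmas \ref{lem.degree}(2) and \ref{lem.ham} give
\[
\rho(i_*a,L^+)\leq\rho(a,i^*L^+)\leq s.
\]
On the other hand $\kappa_m\cap i_*a=i_*(c_m\cap a)\neq0$, by Lemma \ref{lem.degree}(1) and the injectivity of $i_*$. Since $\kappa_m$ vanishes on $\{L^+<s\}$, the class $i_*a$ does not come from that set.
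\end{proof}

\begin{proof}[Proof of Theorem \ref{thm.full}]
We start with the inequalities. Suppose that $c_k\bar c_l\cap a\neq0$, and put $s=\lceil k/n\rceil$, $t=\lceil l/n\rceil$. The class $\kappa_k\cup\iota^*\kappa_l$ vanishes on the union of the open sets $\{L^+<s\}$ and $\{L^-<t\}$, and this union contains $\{L<s+t\}$. Its cap product with $i_*a$ is $i_*(c_k\bar c_l\cap a)\neq0$. Hence $\lambda(a)\leq\rho(i_*a,L)$.

Next put $s=\lceil\deg a/n\rceil$ and $t=\lceil\deg\iota_*a/n\rceil$. By Lemma \ref{lem.degree}(1), both are at most $\lambda(a)$. By Lemma \ref{lem.degree}(2), applied to $a$ and to $\iota_*a$, every Schubert class in $a$ has $\max\mu\leq s$ and $\min\mu\geq-t$. Thus
\begin{equation}\label{eq.e}
e(a)\leq\lceil\deg a/n\rceil+\lceil\deg\iota_*a/n\rceil\leq2\lambda(a).
\end{equation}
With Lemma \ref{lem.unitary}, this proves the inequalities, and shows that $a$ is rigid if $\lambda(a)=e(a)$.

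The converse needs two lemmas. Fix $s,t\geq1$, and put $E=s+t$ and $Y=Y(s,t)$. The group $G=GL_n(\C[z]/z^E)$ acts on $V$, and hence on $\Gr$, preserving $Y$. Let
\[
\Sigma=\{(g,g',W)\in G\times G\times Y: gW\in Z^+,\ g'W\in Z^-\}.
\]

\begin{lemma}\label{lem.decouple}
For a small open ball $D\subset G$ about $1$ there is a continuous map $\Gamma:D\times D\times Y\to\Omega\Ham(M)$ such that $\Gamma(1,1,\cdot)=i$, and $L\circ\Gamma<E$ outside $\Sigma$.
\end{lemma}
\begin{proof}
Let $\gamma,\gamma^+,\gamma^-$ be the loops of $W,gW,g'W$, with Hamiltonians $H,H^+,H^-$. For small $D$ these loops are uniformly $C^\infty$-close. So $\gamma^\pm_\theta=\exp(2\pi iB^\pm_\theta)\gamma_\theta$, where the $B^\pm$ are $C^1$-small loops of traceless Hermitian matrices vanishing at $\theta=0$.

Choose a smooth $\chi:\mathbb R\to[0,1]$ equal to $0$ on $(-\infty,-\frac14]$ and to $1$ on $[\frac14,\infty)$. Let $\phi^\tau_\theta$ be the time $\tau$ map of the function
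\[
K_\theta=\chi(H_\theta)H_{B^+_\theta}+(1-\chi(H_\theta))H_{B^-_\theta},
\]
and set $\Gamma(g,g',W)_\theta=\phi^1_\theta\gamma_\theta$. This based loop is generated by
\[
F_\theta=H_\theta\circ\phi_\theta^{-1}+\int_0^1(\partial_\theta K_\theta)\circ\phi_\theta^{-\tau}\,d\tau .
\]
For small $D$ we have $|F_\theta-H_\theta|<\frac14$, and $H_\theta$ changes by less than $\frac14$ along the trajectories in this formula. Where $H_\theta\geq\frac12$, the formula therefore involves only $H_{B^+}$, and gives $F_\theta=H^+_\theta$. Likewise $F_\theta=H^-_\theta$ where $H_\theta\leq-\frac12$. Hence
\[
\max F_\theta\leq\max(\tfrac34,\max H^+_\theta),\qquad
\min F_\theta\geq\min(-\tfrac34,\min H^-_\theta).
\]
By Lemma \ref{lem.ham}, $\osc F_\theta<s+t$ outside $\Sigma$.
\end{proof}

\begin{lemma}\label{lem.avoid}
Let $I\subset H^*(Y)$ be the ideal generated by the $c_k\bar c_l$ with $k>(s-1)n$ and $l>(t-1)n$. Every class in $H_*(Y)=H_*(D\times D\times Y)$ annihilated by $I$ comes from $(D\times D\times Y)\setminus\Sigma$.
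\end{lemma}
\begin{proof}
By duality it suffices to show that the image of $H^*_\Sigma(D\times D\times Y)\to H^*(Y)$ lies in $I$. We use a weight argument modelled on Deligne's description of Gysin images \cite[\S8.2]{Del}.

\emph{Step 1: passage to sheaves on $\Gr$.} Put $\mathcal F^\pm=R\Gamma_{Z^\pm}\Q_{\Gr}$, and let $\Sigma^\pm\subset G\times\Gr$ be the set of $(g,W)$ with $gW\in Z^\pm$. The map $(g,W)\mapsto(g,gW)$ carries $\Sigma^\pm$ to $G\times Z^\pm$. So $R\Gamma_{\Sigma^\pm}\Q$ restricts to $\mathcal F^\pm$ on $\{1\}\times\Gr$.

The map $g\mapsto g^{-1}|_{z^{-t}\C^n}$ embeds $G$ as an open subset of $\Hom(\C^n,V)$. It induces a submersion $G\times\Gr\to\Hom(\C^n,Q)$ over $\Gr$, and $\Sigma^-$ is the preimage of the non-injective maps. Hence the pair $(G\times\Gr,\Sigma^-)$ is, near each point and compatibly with the projection to $\Gr$, the product of an open subset of $\Gr$ with a fixed analytic pair. The dual argument, using $\Hom((\C^n)^*,S^*)$, gives the same for $\Sigma^+$.

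These local cohomology sheaves therefore commute with restriction from $\Gr$ to $Y$. By the K\"unneth formula, $R\Gamma_\Sigma\Q$ restricts on $\{(1,1)\}\times Y$ to $(\mathcal F^+\otimes\mathcal F^-)|_Y$. So our map factors through the natural map
\begin{equation}\label{eq.factor}
H^*(Y;\mathcal F^+\otimes\mathcal F^-)\to H^*(Y).
\end{equation}

\emph{Step 2: resolutions.} For $1\leq r\leq n$ let $\tilde Z^-_r$ be the variety of pairs $(W,U^-)$, where $W\in\Gr$ and $U^-\subset\C^n$ is an $r$-plane with $z^{-t}U^-\subset W$. Let $\tilde Z^+_r$ consist of the pairs $(W,U^+)$, where $U^+\subset(\C^n)^*$ is an $r$-plane annihilating the $z^{s-1}$ coefficients of $W$. The projections $\pi^\pm_r:\tilde Z^\pm_r\to\Gr$ are resolutions of Schubert varieties $Z^\pm_r$, and $Z^\pm_1=Z^\pm$. The strata $Z^\pm_r\setminus Z^\pm_{r+1}$ are orbits of a parabolic subgroup. Each contains a dense affine cell, and so is simply connected.

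Let $C_{r,r'}$ be the part of $\tilde Z^+_r\times_{\Gr}\tilde Z^-_{r'}$ lying over $Y$. Since $W\in Y$ is stable under $z$, the conditions on it say that, inside $V$,
\[
z^{-t}U^-[z]\subset W\subset z^{-t}(U^+)^\perp[z].
\]
So $C_{r,r'}$, if nonempty, is a bundle over the variety of flags $U^-\subset(U^+)^\perp$. Its fiber is the variety of submodules of a given dimension in $(\C[z]/z^E)^{n-r-r'}$. The fiber is a point or a union of Schubert cells in one component of $\Omega U(n-r-r')$. By Lemma \ref{lem.degree}(3), its cohomology is generated by the Chern classes of $S$.

By Leray--Hirsch, $H^*(C_{r,r'})$ is generated by the Chern classes of $S$ and of $U^\pm$. In particular $H^j(C_{r,r'})$ is pure of weight $j$. The same holds for $H^j(Y)$.

\emph{Step 3: weights.} We work with mixed Hodge modules \cite[\S4]{Saito}, and use the following properties. A complex has weights $\leq w$ if and only if its stalks do. Verdier duality exchanges weights $\leq w$ and $\geq-w$. A complex of weights $\geq w$ is an iterated extension of shifted simple modules that are pure of weights $\geq w$ as complexes. Finally, the intersection complex of a variety is a direct summand of the shifted direct image of $\Q$ from any resolution.

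Suppose that $\mathcal A^\pm$ are complexes of weights $\geq w^\pm$, supported on $Z^\pm$ and constructible for the strata of Step 2. We claim that
\begin{equation}\label{eq.weights}
H^j(Y;\mathcal A^+\otimes\mathcal A^-)\text{ has weights }\geq j+w^++w^-.
\end{equation}
It is enough to treat shifted simple modules. The strata are simply connected, and a polarizable variation of Hodge structure with trivial monodromy is constant. So such a module is the intersection complex of some $Z^\pm_r$, shifted and tensored with a pure Hodge structure. It is thus a summand of $\pi^\pm_{r*}\Q$, shifted and tensored in the same way. By proper base change, \eqref{eq.weights} follows from the purity of $H^*(C_{r,r'})$.

Let $d^+=(s-1)n+1$ and $d^-=(t-1)n+1$ be the codimensions of $Z^\pm$. Consider the Gysin morphisms
\[
\mathcal P^\pm:=\pi^\pm_{1*}\Q[-2d^\pm](-d^\pm)\longrightarrow\mathcal F^\pm,
\]
and let $\mathcal C^\pm$ be their cones. The source is pure of weight $0$. Up to a shift and twist that preserve weights, $\mathcal C^\pm$ is Verdier dual to the fiber of $\Q_{Z^\pm}\to\pi^\pm_{1*}\Q$. The stalks of this fiber are reduced cohomology groups of projective spaces, placed one degree higher, so it has weights $\leq-1$. Hence $\mathcal C^\pm$ has weights $\geq1$, and $\mathcal F^\pm$ has weights $\geq0$.

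The cone of $\mathcal P^+\otimes\mathcal P^-\to\mathcal F^+\otimes\mathcal F^-$ is built from $\mathcal C^+\otimes\mathcal P^-$ and $\mathcal F^+\otimes\mathcal C^-$. By \eqref{eq.weights}, its $j$-th cohomology on $Y$ has weights $>j$. So every class of weight $\leq j$ in $H^j(Y;\mathcal F^+\otimes\mathcal F^-)$ comes from $H^j(Y;\mathcal P^+\otimes\mathcal P^-)$. Since $H^j(Y)$ is pure of weight $j$, and morphisms of mixed Hodge structures are strict, the image of \eqref{eq.factor} equals the image of
\[
H^*(Y;\mathcal P^+\otimes\mathcal P^-)=H^{*-2d^+-2d^-}(C_{1,1}).
\]

\emph{Step 4: the Gysin image.} Put $x_\pm=c_1((U^\pm)^*)\in H^2(\tilde Z^\pm_1)$. By Step 2, the monomials $x_+^jx_-^{j'}$ span $H^*(C_{1,1})$ over $H^*(Y)$. Such a monomial is the product of a global class of $\mathcal P^+$ and a global class of $\mathcal P^-$. Its image is therefore the restriction to $Y$ of $\pi^+_{1*}(x_+^j)\cup\pi^-_{1*}(x_-^{j'})$.

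In $\Gr\times\CP^{n-1}$, the varieties $\tilde Z^+_1$ and $\tilde Z^-_1$ are transverse zero sets of sections of $S^*\otimes\mathcal O(1)$ and $Q\otimes\mathcal O(1)$ respectively. Integrating the Euler classes over $\CP^{n-1}$ gives
\[
\pi^+_{1*}(x_+^j)=c_{d^++j}(S^*),\qquad \pi^-_{1*}(x_-^{j'})=c_{d^-+j'}(Q).
\]
The product of these lies in $I$.
\end{proof}

Now suppose that $\lambda(a)<e(a)=E$. Then $a$ has positive degree, and $Y(0,E)$ and $Y(E,0)$ are points. So we can write $a=\sum a_{s,t}$ with $a_{s,t}\in H_*(Y(s,t))$, where $s+t=E$ and $s,t\geq1$.

Fix $(s,t)$, and let $k>(s-1)n$ and $l>(t-1)n$. Then $c_k\bar c_l\cap a=0$, because $\lambda(a)<E$. On any other $Y(s',t')$ in the sum, either $S$ has rank less than $k$ or $Q$ has rank less than $l$. So $c_k\bar c_l$ kills every other summand, and hence $c_k\bar c_l\cap a_{s,t}=0$.

By Lemmas \ref{lem.avoid} and \ref{lem.decouple}, each $i_*a_{s,t}$ is carried by a compact subset of $\{L<E\}$. Therefore $\rho(i_*a,L)<E$.
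\end{proof}

\begin{proof}[Proof of Theorem \ref{thm.spheres}]
The polynomial degrees of $a$ and $\iota_*a$ are at most $k\leq n$, so $e(a)\leq2$ by \eqref{eq.e}. Since $Y_1$ is a point, $e(a)=2$. By Theorem \ref{thm.full}, $\rho(a,i^*L)=2$ and $\rho(i_*a,L)\geq1$.

By the Milnor--Moore theorem \cite{MM}, the spherical classes are the primitive ones, that is, those annihilated by all products of classes of positive degree. They span a line in each of the degrees $2,4,\dots,2n-2$, and vanish in other degrees. The ideal of such products is generated by the $c_j\bar c_l$ with $j,l\geq1$. So if $a$ is not spherical, then $\lambda(a)\geq2$, and we are done.

It remains to construct, for $1\leq k\leq n-1$ and $\epsilon>0$, a cycle in $\{L<1+3\epsilon\}$ that represents the image of a nonzero primitive class of degree $2k$. We use Bott's product of two conjugate circle actions, but with a nonlinear conjugating map.

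For a unit vector $v\in\C^n$ put
\[
h=\tfrac12(|v_1|^2-|v_2|^2),\qquad \Phi=v_1\bar v_2.
\]
These are functions on $M$, and $|\Phi|^2\leq\frac14-h^2$. Given a smooth function $\psi:[-\frac12,\frac12]\to\C$, let $\phi^\tau$ be the time $\tau/2\pi$ map of $K=\operatorname{Re}(\psi(h)\Phi)$, and let $\phi=\phi^\pi$. With $R_1=\diag(z,1,\dots,1)$ and $R_2=\diag(1,z^{-1},1,\dots,1)$, define the loop
\[
\Gamma_\psi=R_1\,\phi\,R_2\,\phi^{-1}.
\]

\begin{lemma}\label{lem.length}
Put $w=1-|\psi|^2$ and $N_\psi=2h\,w(h)-w'(h)|\Phi|^2$. Then $L(\Gamma_\psi)\leq\osc N_\psi$. In particular, $\Gamma_\psi$ is the constant loop if $|\psi|\equiv1$.
\end{lemma}
\begin{proof}
The map $\phi$ preserves $|v_1|^2+|v_2|^2$. So $\Gamma_\psi$ is generated by $(h+h\circ\phi^{-1})\circ R_1^{-1}$, and $L(\Gamma_\psi)=\osc(h+h\circ\phi)$.

Normalize the Poisson bracket by $\{F,F'\}=dF'(X_F)/2\pi$, so that $\{H_A,H_B\}=H_{i[B,A]}$. Then $\{h,\Phi\}=i\Phi$ and $\{\Phi,\bar\Phi\}=2ih$. For $F=\psi(h)\Phi$ this gives
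\[
\{h,F\}=iF,\qquad \{F,\bar F\}=2ih|\psi|^2-i(|\psi|^2)'|\Phi|^2.
\]
Along the flow $\phi^\tau$ we thus have $\dot h=\operatorname{Im}F$ and $\ddot h=-\frac1{2i}\{F,\bar F\}$. Hence $\ddot h+h=\frac12N_\psi$. Integrating against $\sin\tau$ gives
\[
h+h\circ\phi=\frac12\int_0^\pi N_\psi\circ\phi^\tau\,\sin\tau\,d\tau .
\]
The right side is an average of values of $N_\psi$.
\end{proof}

\begin{lemma}\label{lem.family}
There is a smooth family $\psi_\xi(h)=\sigma_\xi(h)(\xi-h)$, where $\xi$ runs over the closed unit disc $\Delta\subset\C$ and $\sigma_\xi>0$, such that $\osc N_{\psi_\xi}<1+3\epsilon$ for all $\xi$, and $|\psi_\xi|\equiv1$ for $|\xi|=1$.
\end{lemma}
\begin{proof}
For fixed $\xi$, the function $N$ depends affinely on $\sigma^2$. So the required inequality is convex in $\sigma^2$, and it is open in $\xi$. Off the segment $[-\frac12,\frac12]$, the choice $\sigma_\xi=1/|\xi-h|$ gives $N=0$. By a partition of unity that keeps this choice near $\partial\Delta$, it suffices to find $\sigma$ for each single $\xi$ in the segment.

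Put $s=\frac12+\xi+\epsilon$, $t=\frac12-\xi+\epsilon$ and $x=h-\xi$, and let $g_0(x)=\max(x/s,-x/t)$. Choose a smooth function $g$, uniformly close to $g_0$ on $[-1,1]$, with
\[
g(0)=g'(0)=0,\qquad g''>0,\qquad -1/t\leq g'\leq1/s.
\]
Let $w=1/(1+g(x))$. Then $1-w=\sigma^2x^2$ for a smooth positive function $\sigma$, and $N=2hw+g'w^2|\Phi|^2$.

Suppose that $x\geq0$. Then $g'\geq0$, $0<w\leq1$ and $2h\geq s-t$. So
\[
-t\leq2hw\leq N\leq2hw+w^2(\tfrac14-h^2)/s.
\]
Replacing $g$ by $g_0$ changes the last expression by an arbitrarily small amount. It turns $w$ into $s/y$, where $y=h+\frac12+\epsilon$. The expression becomes
\[
s\,\frac{2hy+\frac14-h^2}{y^2}=s\,\frac{y^2+\frac14-(\frac12+\epsilon)^2}{y^2}\leq s.
\]
The case $x\leq0$ follows from the symmetry $(h,\xi,s,t,N)\mapsto(-h,-\xi,t,s,-N)$. So $N$ takes values in an arbitrarily small neighborhood of $[-t,s]$, and $s+t=1+2\epsilon$.
\end{proof}

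The loops $\Gamma_{\psi_\xi}$ define a map from $S^2=\Delta/\partial\Delta$ to $\{L<1+3\epsilon\}$. Deform $\psi_\xi(h)$ through $\psi_\xi(\tau h)$, $\tau\in[0,1]$, to the constant $\psi_\xi(0)$, and then linearly to the constant $\xi$. On $\partial\Delta$ the functions stay unimodular, so this is a homotopy of maps of $S^2$.

For the constant function $\xi$, the map $\phi$ is unitary and acts only on the first two coordinates. It takes $e_2$ to
\[
\cos(\pi|\xi|/2)\,e_2+i\sin(\pi|\xi|/2)\,(\bar\xi/|\xi|)\,e_1 .
\]
Hence $\xi\mapsto\phi(\C e_2)$ is a homeomorphism $S^2\to\CP^1$. Our sphere is thus homotopic to the unitary family $R_1\gamma_\ell$, $\ell\in\CP^1$.

All loops in this homotopy commute with the group $C$ of unitary block matrices $\diag(u,u,B)$, where $u\in U(1)$ and $B\in U(n-2)$. So we may conjugate them by elements of $U(n)/C$, and this preserves $L$. For $0\neq v\in\C^k$, the vectors $(v,0,\dots,0)$ and $(0,v,0,\dots,0)$ in $\C^n$ are independent. Orthonormalizing them gives a pair determined by $[v]$ up to a common phase, and hence a map $\CP^{k-1}\to U(n)/C$.

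Conjugating by this map, we obtain a cycle $\CP^{k-1}\times S^2\to\{L<1+3\epsilon\}$. It is homotopic to $i\circ f$, where $f=\gamma_{\ell_1}^{-1}\gamma_{\ell_2}$ and the line bundles $\ell_1,\ell_2\subset\C^n$ satisfy
\[
c_1(\ell_1)=y,\qquad c_1(\ell_2)=y+\eta.
\]
Here $y$ and $\eta$ are the first Chern classes of the tautological bundles of $\CP^{k-1}$ and $S^2=\CP^1$. Therefore
\[
f^*c=\frac{1+y+\eta}{1+y}=1+\frac{\eta}{1+y}.
\]
So $\langle c_k,[f]\rangle=\pm1$, and all products of Chern classes of positive degree vanish on $[f]$, since $\eta^2=0$. Thus $[f]$ spans the primitive classes of degree $2k$. Letting $\epsilon$ tend to $0$ gives $\rho(i_*[f],L)=1$.
\end{proof}

\end{document}
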